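\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\D{\Delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\t{\tau}
\def\g{\gamma}
\def\G{\Gamma}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\proofend}{\hspace*{\fill}$\Box$\medskip}

\title{Connecting the colorings of triangle-free graphs\\ up to the clustering transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a triangle-free graph with $n$ vertices and large maximum degree $\D$, let $q\geq(1+\e)\D/\log\D$, and let $H_q$ be the graph on the proper $q$-colorings of $G$ in which adjacent colorings differ at one vertex. Hurley and Pirot conjectured that one component of $H_q$ contains almost all of the colorings. We prove this for $n\leq\exp(\D^{\e/8})$, and we observe that it is false without a bound on $n$. For every $n$, we show that almost every coloring can be moved in $H_q$ to within distance $n\exp(-\D^{\e/8})$ of one fixed coloring. We also prove the conjecture for graphs of girth at least $3\log\log n/\log\D+O(\log^3\D)$, which is optimal up to a constant factor when $\D$ is fixed. All of our paths have length $O(n)$.
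\end{abstract}

\section{Introduction}\label{intro}
This paper concerns the set $\Omega_q$ of proper $q$-colorings of a fixed graph $G=(V,E)$ with $n$ vertices and maximum degree at most $\D$. Write $h(\s,\t)$ for the number of vertices at which $\s$ and $\t$ differ, and make $\Omega_q$ into a graph $H_q$ by joining $\s$ to $\t$ when $h(\s,\t)=1$. The components of $H_q$ are called \emph{clusters}. There is only one cluster when $q\geq\D+2$ \cite{DFFV}, so we assume throughout that $q\leq \D+1$.

For a random graph of large average degree $d$, the clusters undergo a transition at $q\approx d/\log d$. With fewer colors, the colorings shatter into exponentially many well separated pieces \cite{ACO,M12}. With $q\geq cd/\log d$, Anastos, Frieze and Pegden \cite{AFP} found a giant cluster for $c>3/2$, and Anastos and Frieze \cite{AF} then proved that $H_q$ is connected for $c>1$. Molloy \cite{M19} showed that $(1+o(1))\D/\log\D$ colors suffice for \emph{every} triangle-free graph. This led Hurley and Pirot \cite[Section 2.1]{HP} to conjecture that the giant cluster does not depend on randomness either: if $G$ is triangle-free and $(1-\e)q\log q\geq\D$, then one cluster contains a $1-o_\D(1)$ fraction of $\Omega_q$.

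It turns out that the answer depends on the size of $G$. Our main result is the following.

\begin{theorem}\label{th1}
For every $0<\e\leq1$ there is a constant $C$ with the following property. Let $\D\geq C$, $q\geq(1+\e)\D/\log\D$ and $\delta=\exp(-\D^{\e/8})$, and let $G$ be triangle-free. Then there is $\t\in\Omega_q$ such that all but a $\delta$ fraction of the $\s\in\Omega_q$ are joined in $H_q$ to a coloring $\s^*$ with $h(\s^*,\t)<\delta n$. The path re-colors each vertex at most $C$ times.
\end{theorem}

If $n\leq\exp(\D^{\e/8})$ then $\s^*=\t$, and so the conjecture holds. If we also allow steps that change at most $\delta n$ vertices, then it holds for every $n$. Large girth removes the need for such steps.

\begin{theorem}\label{th2}
For every $0<\e\leq1$ there is a constant $C$ with the following property. Let $\D,q,\delta$ be as in Theorem \ref{th1}, let $n\geq3$, and suppose that $G$ has girth at least
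\[
\frac{3\log\log n}{\log\D}+C\log^3\D.
\]
Then there is $\t\in\Omega_q$ such that all but a $\delta/n$ fraction of the $\s\in\Omega_q$ are joined to $\t$ in $H_q$. The path re-colors each vertex at most $C$ times.
\end{theorem}

Together, the theorems give a giant cluster for all large $\D$ once the girth is at least a suitable multiple of $(\log\log n)^3$. Some relation between size and girth is needed, for a simple reason.

\begin{proposition}\label{prop}
Let $3\leq q\leq\D$ and $g\geq4$. There are arbitrarily large connected bipartite graphs of maximum degree at most $\D$ and girth at least $g$ in which every cluster contains at most an $e^{-n/n_0}$ fraction of $\Omega_q$. Here $n_0=\exp(q^{O(g)})$, and $n_0=q^{3q}$ when $g=4$.
\end{proposition}

So the conjecture is false as stated, and the size at which it starts to fail satisfies $\log n=\D^{\Theta(1)}$. Also, for fixed $\D$, the girth in Theorem \ref{th2} is optimal up to an absolute constant factor.

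The closest earlier work is \cite{HP}. It shows that in a random coloring of a triangle-free graph, a given vertex is very likely to be \emph{thawed}, meaning that it takes every color somewhere in the cluster. At girth $\log\log n$ it shows that w.h.p.\ all vertices are thawed. A remark there says that this implies a giant cluster. We do not see how, since thawed vertices alone do not force one. For example, all vertices are thawed in almost every 3-coloring of a long cycle, yet the winding number prevents a giant cluster. For fixed $\D$, Theorem \ref{th2} proves the assertion under a weaker girth hypothesis. Giant clusters in general connected graphs were known for $q=\D+1$ \cite{FJP,BBP}. Colorings of random graphs can now be sampled with far fewer colors than the degree \cite{GZ}, but for triangle-free graphs sampling is NP-hard for even $q<\D$ \cite{GSV}.

We do not determine the best exponent of $\D$ in Theorem \ref{th1}, and we do not know whether the term $\log^3\D$ in Theorem \ref{th2} can be replaced by a constant. Replacing $1+\e$ by a constant less than 1 would improve Molloy's bound on the chromatic number.

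Here is the idea of the proofs. In \cite{AFP}, a typical coloring is re-colored greedily so as to vacate part of the palette. A sparse remainder is handled by degeneracy, and the target is then written in the vacated colors. The target needs a palette of its own, which accounts for the constant $3/2$. We vacate only a small block of colors and write the target one piece at a time, each piece releasing the block needed for the next. Colors are recycled in \cite{AF} too, using a bound on all maximal independent sets of a random graph. Neither that bound nor the planted model of \cite{AFP} is available here. We rely instead on the conditional independence of the colors in a neighborhood.

\section{Random Colorings of a Fixed Graph}\label{tools}
From now on $\e$ is fixed, $\D$ is large and $G$ is triangle-free. Asymptotic notation refers to $\D\to\infty$. The implied constants may depend on $\e$ but not on $n$ or $G$. Colorings are proper and logarithms are natural. Let
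\[
q_0=\frac{\D}{\log\D},\qquad \ell=\D^{\e/6},\qquad k=\left\lceil\frac{\D}{\sqrt\ell}\right\rceil=o(q_0).
\]
We will use the following theorem of Molloy \cite{M19}.

\begin{theorem}\label{molloy}
For each $\eta>0$ and all large $d$, every triangle-free graph of maximum degree at most $d$ has chromatic number at most $(1+\eta)d/\log d$.
\end{theorem}

The \emph{list} of $v$ in a coloring $\s$ is $L(v)=[q]\setminus\s(N(v))$, and $v$ is \emph{short} if $|L(v)|<\ell$. Suppose that $\s$ is uniformly random and that $S$ is an independent set, such as $N(v)$. The colors outside $S$ determine the lists in $S$. Given those colors, the colors in $S$ are independent and uniform on their lists.

The next two lemmas are known, and we prove them in the form that we need. The first is Molloy's coupon collector estimate \cite{M19}. The second is due to Hurley and Pirot \cite{HP} and uses Rosenfeld's counting method \cite{Ros}; see also \cite{BBCK}.

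\begin{lemma}\label{coupon}
Let $X_1,\ldots,X_d$ be independent random variables and let $Q$ be a set of colors with $\Pr(X_i=c)\leq p<1$ for all $i$ and all $c\in Q$. Let $\mu=|Q|\exp\brac{-\frac{d}{(1-p)|Q|}}$. With probability at least $1-e^{-\mu/8}$, at least $\mu/2$ colors of $Q$ are taken by no $X_i$.
\end{lemma}
\begin{proof}
Color $c$ is missed with probability at least $\exp\brac{-\sum_i\Pr(X_i=c)/(1-p)}$. By convexity, the expected number of missed colors is at least $\mu$. The indicators of the missed colors are negatively associated \cite{DR}, so the Chernoff bound applies.
\end{proof}

\begin{lemma}\label{lists}
Let $\s$ be uniformly random in $\Omega_q$.
\begin{enumerate}[(i)]
\item If $S$ is independent, then all of its vertices are short with probability at most $\ell^{-|S|}$.
\item Each vertex is short with probability at most $e^{-\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
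Take a uniform coloring of $G$ or of $G-v$, and condition on the colors outside $N(v)$. Suppose that fewer than $k$ neighbors of $v$ are short. Expose their colors, and apply Lemma \ref{coupon} to the other neighbors and the other colors, with $p=1/\ell$. Since $|Q|\geq(1+\e-o(1))q_0$, we have $\mu\geq\D^{\e/(1+\e)-o(1)}\geq8\ell^2$. So under this conditioning,
\begin{equation}\label{long}
\Pr(|L(v)|<4\ell^2)\leq e^{-\ell^2}.
\end{equation}

Let $Z(G)$ be the number of $q$-colorings of $G$. We show by induction on $|V|$ that $Z(G)\geq\ell^2Z(G-v)$ for all $v$. In a uniform coloring of $G-v$, a vertex $u$ is short with probability at most $\ell Z(G-v-u)/Z(G-v)\leq1/\ell$. By Markov's inequality, with probability at least $1/2$ fewer than $k$ neighbors of $v$ are short. Then \eqref{long} gives $Z(G)/Z(G-v)=\E|L(v)|\geq\ell^2$.

The probability in (i) is at most $\ell^{|S|}Z(G-S)/Z(G)\leq\ell^{-|S|}$. So $v$ has $k$ or more short neighbors with probability at most
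\begin{equation}\label{crowd}
\binom{\D}{k}\ell^{-k}\leq\brac{\frac{e}{\sqrt\ell}}^k\leq e^{-k}.
\end{equation}
Part (ii) follows from \eqref{long} and \eqref{crowd}.
\end{proof}

We also need a standard way of splitting a graph.

\begin{lemma}\label{split}
Let $1\leq J\leq\D$, and suppose that for each $v$ we are given at most $\D$ subsets of $N(v)$. Then $V$ can be partitioned into $J$ parts so that each given set $X$ has at most $|X|/J+\D^{2/3}$ vertices in each part.
\end{lemma}
\begin{proof}
Partition at random. By Hoeffding's inequality, the condition fails at $v$ with probability at most $\D^2\exp(-2\D^{1/3})$. This event is mutually independent of all but $\D^2$ of the others, and the Local Lemma applies.
\end{proof}

\section{Re-coloring by Blocks}\label{blocks}
In this section we prove Theorem \ref{th1}. Two colorings $\s,\s'$ of a graph are \emph{compatible} if $\s(u)\neq\s'(v)$ whenever $u$ and $v$ are adjacent. We can then pass from $\s$ to $\s'$ by changing the vertices one at a time, in any order. For example, properly re-coloring a set of vertices with colors that are currently unused gives a compatible coloring.

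Let $M=\lceil\log^2\D\rceil$ and divide $[q]$ as evenly as possible into \emph{blocks} $P_0,P_1,\ldots,P_M$. Each has size $(1+o(1))q/M$. Since $(1+\e/4)^2<1+\e$, Theorem \ref{molloy} shows that
\begin{equation}\label{oneblock}
\text{one block can color any subgraph of maximum degree at most }\brac{1+\frac\e4}\frac\D M.
\end{equation}
A coloring of an induced subgraph of $G$ is \emph{balanced} if it avoids $P_0$ and each vertex has at most $(1+\e/8)\D/M$ neighbors colored from any one block. To define the target $\t$, apply Lemma \ref{split} to the neighborhoods with $J=M$, and color the $j$th part from $P_j$. Then $\t$ is balanced, and so are its restrictions.

We first vacate $P_0$, except on a small set of vertices.

\begin{lemma}\label{vacate}
Let $\s$ be uniformly random in $\Omega_q$. Using additional randomness, we can define a set $D\subseteq V$ such that $\Pr(v\in D)\leq e^{-\Omega(\ell/M)}$ for every $v$, and the restriction of $\s$ to $G-D$ is compatible with a balanced coloring of $G-D$.
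\end{lemma}
\begin{proof}
Call $u$ \emph{typical} if it is not short and $|L(u)\cap P_j|=(1\pm\e/20)|L(u)|/M$ for $0\leq j\leq M$. By the symmetry of the colors, $L(u)$ is a uniformly random set given its size. So by Lemma \ref{lists}(ii) and the Chernoff bound for the hypergeometric distribution, $u$ is typical with probability $1-e^{-\Omega(\ell/M)}$.

Choose $b(u)\in[M]$ uniformly and independently for each $u$. Let $a(u)=j$ if $\s(u)\in P_j$ with $j\geq1$, and let $a(u)=b(u)$ if $\s(u)\in P_0$. If $u$ is typical and $\s(u)\in P_0$, let $\pi_u$ be the uniform distribution on $L(u)\cap P_{b(u)}$. Otherwise let $\pi_u=0$. Note that $\pi_u(c)\leq2M/\ell$. A color $c$ is \emph{congested} at $v$ if $\sum_{u\in N(v)}\pi_u(c)>1/16$. We put $v$ in $D$ if any of the following holds.
\begin{enumerate}[(a)]
\item Some vertex of $N(v)\cup\set{v}$ is not typical.
\item For some $j$, more than $(1+\e/8)\D/M$ neighbors $u$ of $v$ have $a(u)=j$.
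\item At least $\ell/(4M)$ colors of $L(v)$ are congested at $v$.
\end{enumerate}

Event (a) has probability $e^{-\Omega(\ell/M)}$. For the other two, condition on a coloring outside $N(v)$ that makes every neighbor of $v$ typical. The pairs $(\s(u),b(u))$ for $u\in N(v)$ are then independent, and
\[
\Pr(a(u)=j)\leq\frac{1+\e/20}{M}\brac{1+\frac1M}\leq\frac{1+\e/10}{M}.
\]
By Hoeffding's inequality, (b) has probability $e^{-\Omega(\D/M^2)}$.

For (c), let $\Lambda(c)=\sum_{u\in N(v)}\Pr(\s(u)=c)$, still under the conditioning. Call $c$ \emph{heavy} if $\Lambda(c)\geq M/200$. A set $X$ of colors lies in $L(v)$ with probability at most $\exp(-\sum_{c\in X}\Lambda(c))$. So $L(v)$ contains $x=\lceil\ell/(4M)\rceil$ heavy colors with probability at most $q^xe^{-xM/200}\leq e^{-x}$. Colors of $P_0$ are never congested. If $c\in P_j$ with $j\geq1$, then
\[
\E\pi_u(c)=\frac{|L(u)\cap P_0|}{|L(u)|}\cdot\frac1M\cdot\frac{1_{c\in L(u)}}{|L(u)\cap P_j|}\leq\frac2M\Pr(\s(u)=c).
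\]
If $c$ is not heavy, then $\sum_u\pi_u(c)$ has mean at most $1/100$, and its terms are independent and lie in $[0,2M/\ell]$. By the Chernoff bound, it exceeds $1/16$ with probability at most $2^{-\ell/(32M)}$. Thus (c) has probability at most $e^{-x}+q2^{-\ell/(32M)}$. This proves the bound on $\Pr(v\in D)$.

Now fix $\s$ and $b$, and let $A=\set{v\notin D:\s(v)\in P_0}$. We re-color $A$ with the Local Lemma, in the manner of Reed \cite{Reed}. For $v\in A$, the set $L(v)\cap P_{b(v)}$ has at least $\ell/(2M)$ colors, so at least half of them are not congested at $v$. Let each $v\in A$ independently choose one of these uncongested colors uniformly. Its distribution $\pi_v'$ satisfies $\pi'_v\leq2\pi_v$. For an edge $uv$ inside $A$, let $B_{uv}$ be the event that $u$ and $v$ choose the same color. For each $v\in A$,
\[
\sum_{u\in N(v)\cap A}\Pr(B_{uv})\leq\sum_c\pi'_v(c)\sum_{u\in N(v)}2\pi_u(c)\leq\frac18.
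\]
Give $B_{uv}$ the weight $2\Pr(B_{uv})$. The events that share a vertex with it have total weight at most $1/2$. So the general Local Lemma gives a choice for which no $B_{uv}$ occurs. In the resulting coloring of $G-D$, every $v$ has a color in $L(v)\cap P_{a(v)}$. Hence this coloring is compatible with $\s$, and it is balanced because (b) fails outside $D$.
\end{proof}

One spare block is enough to move between any two balanced colorings.

\begin{lemma}\label{balanced}
Any two balanced colorings of an induced subgraph of $G$ are joined by a sequence of $O(M)$ colorings of that subgraph, in which consecutive colorings are compatible and each vertex changes color $O(1)$ times.
\end{lemma}
\begin{proof}
Work inside the subgraph. Suppose that $v$ has a color from $P_{a(v)}$ in the first coloring and from $P_{a'(v)}$ in the second. Let $J=\lceil16/\e\rceil$. Apply Lemma \ref{split} to the sets $N(v)\cap a^{-1}(j)$ and $N(v)\cap (a')^{-1}(j)$, and let $\phi(v)\in[J]$ be the part containing $v$.

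For $m=1,\ldots,J$ we move each vertex with $\phi(v)=m$ to the block $P_{a'(v)}$, leaving all other vertices in their blocks. We do this for one $j=1,\ldots,M$ at a time. Let $U$ consist of the vertices now colored from $P_j$, together with those having $\phi(v)=m$ and $a'(v)=j$. Then
\[
U\subseteq\set{v:\phi(v)\leq m,\ a'(v)=j}\cup\set{v:\phi(v)\geq m,\ a(v)=j}.
\]
So each vertex has at most
\[
(J+1)\brac{\frac{(1+\e/8)\D}{MJ}+\D^{2/3}}\leq\brac{1+\frac\e4}\frac\D M
\]
neighbors in $U$. By \eqref{oneblock} we can re-color $U$ from the unused block $P_0$. Now $P_j$ is unused, and we re-color $U$ from $P_j$. This leaves $P_0$ unused again.

At the end, every $v$ has a color from $P_{a'(v)}$. For each $j$ in turn, we re-color $(a')^{-1}(j)$ from $P_0$ and then give it its colors in the second coloring. There are $2M(J+1)$ steps in all, and each vertex changes color at most $4J+2$ times.
\end{proof}

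\noindent{\bf Finishing the proof of Theorem \ref{th1}:} Lemmas \ref{vacate} and \ref{balanced} give colorings $\s_0,\s_1,\ldots,\s_T$ of $G-D$, with $T=O(M)$, that lead from $\s$ to $\t$ by compatible steps. To obtain colorings of $G$, we stop this sequence early near $D$. (Such interpolation is familiar for graph homomorphisms; see e.g.\ \cite{CM}.) Extend $\s_0$ by $\s$ on $D$, and put
\[
f(v)=\max\set{\operatorname{dist}(v,D)-1,\,0},\qquad \rho_t(v)=\s_{\min\set{t,f(v)}}(v),
\]
where $f(v)=\infty$ if there is no path from $v$ to $D$.

Let $uv$ be an edge and let $|t-t'|\leq1$. The indices $\min\set{t,f(u)}$ and $\min\set{t',f(v)}$ differ by at most one, and both are zero if $u$ or $v$ is in $D$. In either case $\rho_t(u)\neq\rho_{t'}(v)$. So $\s=\rho_0,\rho_1,\ldots,\rho_T$ are colorings of $G$, and consecutive ones are compatible. They give a path in $H_q$ that re-colors each vertex $O(1)$ times.

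Finally, $\rho_T(v)=\t(v)$ unless $v$ is within distance $T$ of $D$. As $T=O(\log^2\D)$,
\[
\E h(\rho_T,\t)\leq n\D^{T+1}e^{-\Omega(\ell/M)}\leq\delta^2n.
\]
The theorem follows from Markov's inequality, with $\s^*=\rho_T$.\proofend

\section{Greedily Re-coloring at Large Girth}\label{girth}
We turn to Theorem \ref{th2}. When $n$ is large, whole regions of $G$ may have lists that are badly distributed among the blocks, and so we cannot use Lemma \ref{vacate}. We vacate the blocks greedily instead. We reset the parameters to
\[
M=\left\lceil\frac8\e\right\rceil,\qquad K=\lceil\D^{3/4}\rceil,\qquad J=\lceil20\log_2\D\rceil,\qquad B=\left\lceil\frac{8(J+1)\log\D}{\e}\right\rceil.
\]
Choose disjoint blocks of colors with $|P_0|=2K+1$ and $|P_i|=\lfloor(1+\e/2)q_0/M\rfloor$ for $1\leq i\leq M$. Let $Q_i=[q]\setminus(P_0\cup\cdots\cup P_i)$.

Apply Lemma \ref{split} to the neighborhoods twice, to partition $V$ into parts $V_1,\ldots,V_M$ and also into $B$ \emph{batches}. By Theorem \ref{molloy} there is a coloring $\t$ that colors each $V_i$ from $P_i$. This is our target. Let $V_0=\emptyset$ and $W_i=V_i\cup\cdots\cup V_M$. Since $(1+\e/2)/M\leq3\e/16$, for $0\leq i\leq M$ and every $v$ we have
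\begin{equation}\label{room}
|N(v)\cap W_i|\leq(1+o(1))\frac{M-i+1}{M}\D,\qquad
|Q_i|\geq\brac{1+\frac\e2}\frac{M-i+1}{M}q_0+\frac{\e q_0}4.
\end{equation}

The algorithm below maintains a partial coloring. In stage $i$, the vertices colored from $P_i$ look for colors in $Q_i$, one batch at a time. A batch has $J$ rounds of proposals, as in parallel coloring algorithms \cite{Luby}. A vertex that finds no color \emph{fails}, and $F$ is the set of failed vertices.

We call the treatment of one batch in one stage a \emph{phase}. Within a phase of stage $i$, and for $1\leq j\leq J+1$, let $A_j(v)$ be the set of colors in $Q_i$ that no neighbor of $v$ had at the start of the phase and that no neighbor has proposed in rounds $1,\ldots,j-1$.

\begin{tabbing}
\hspace{2em}\=\hspace{1.3em}\=\hspace{1.3em}\=\hspace{1.3em}\=\hspace{1.3em}\=\kill
{\sc algorithm vacate blocks}\\
{\bf begin}\\
\>Start from $\s$, with $F\gets\emptyset$;\\
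\>{\bf for} stage $i=0,\ldots,M$ {\bf do}\\
\>\>{\bf for} batch $b=1,\ldots,B$ {\bf do}\\
\>\>\>{\bf for} round $j=1,\ldots,J$ {\bf do}\\
{\bf A:}\>\>\>\>Each $v$ in batch $b$ with a color in $P_i$ and $|A_j(v)|\geq\ell$\\
\>\>\>\>\quad proposes a uniformly random color from $A_j(v)$;\\
{\bf B:}\>\>\>\>It takes this color unless a neighbor has just proposed it too;\\
{\bf C:}\>\>\>Add to $F$, and uncolor, each vertex of batch $b$ still colored from $P_i$;\\
{\bf D:}\>\>Uncolor $V_i$;\\
{\bf end}
\end{tabbing}

A color taken at line B differs from both the old and the new colors of all neighbors. So the partial coloring stays proper, and the changes in a round can be made one at a time. During stage $i$ only vertices of $W_i$ are colored. On reaching line D, each of them has either failed or has a color in $Q_i$. The total number of rounds is $T=(M+1)BJ=O(\log^3\D)$.

A graph is \emph{$K$-degenerate} if every subgraph has a vertex of degree at most $K$. As in \cite{DFFV,AFP,BP}, a degenerate remainder can be dealt with using a few spare colors.

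\begin{lemma}\label{park}
If some run of the algorithm from $\s$ ends with $G[F]$ being $K$-degenerate, then $\s$ is joined to $\t$ by a path in $H_q$ that re-colors each vertex at most $M+3$ times.
\end{lemma}
\begin{proof}
Fix the run, and let $F$ be its final set of failures. Carry out the moves of stage 0, but let the vertices that fail keep their colors. Those colors lie in $P_0$, so they do not conflict with any move. In the resulting coloring $y$, only vertices of $F$ have colors in $P_0$.

Order $F$ so that each vertex has at most $K$ earlier neighbors. In this order, choose $z(v)\in P_0$ different from both $y(w)$ and $z(w)$ for every earlier neighbor $w$. This is possible as $|P_0|=2K+1$. Now re-color each $v\in F$ with $z(v)$, in the \emph{reverse} order. When $v$ changes, its earlier neighbors have their $y$-colors, its later neighbors have their $z$-colors, and its neighbors outside $F$ avoid $P_0$. So each change is proper.

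For $i=1,\ldots,M$, carry out the moves of stage $i$ for the vertices outside $F$, and then give the vertices of $V_i$ their $\t$-colors. During stage $i$, the set $V\setminus W_i$ is colored from $P_1\cup\cdots\cup P_{i-1}$, the set $F\cap W_i$ is colored from $P_0$, and $W_i\setminus F$ is colored as in the run. So the moves are proper. At the end of the stage $P_i$ is unused, and so the changes on $V_i$ are proper too.
\end{proof}

\begin{lemma}\label{degenerate}
Under the hypotheses of Theorem \ref{th2}, if $\s$ is uniformly random then $G[F]$ is $K$-degenerate with probability at least $1-\delta/n$.
\end{lemma}
\begin{proof}
Let $r=\lceil\log\log n/\log K\rceil$, so that $K^r\geq\max\set{K,\log n}$. If $C$ is large, the girth exceeds $2(r+2T+2)$. So every ball of radius $r+2T+1$ induces a tree.

If $G[F]$ is not $K$-degenerate, then it contains a complete $K$-ary tree of depth $r$. There are at most $n\D^{2K^r}$ such trees in $G$. Fix one, and let $S$ be its set of $K^r$ leaves. By the \emph{children} of $v\in S$ we mean its neighbors in $G$ other than its parent. Let $U$ be the set of all these children. Both $S$ and $U$ are independent, and different leaves have different children.

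Suppose that $v\in S$ fails, and write $A_j=A_j(v)$ for the phase in which it does so. The failure has at least one of three types.
\begin{enumerate}[(1)]
\item At least $k$ children of $v$ are short in $\s$.
\item Fewer than $k$ children are short, and $|A_{J+1}|<\ell$.
\item $|A_{J+1}|\geq\ell$.
\end{enumerate}
We claim that for each type and each $S'\subseteq S$,
\begin{equation}\label{product}
\Pr(\text{every vertex of $S'$ has a failure of this type})\leq\D^{-12|S'|}.
\end{equation}

\noindent{\bf Type 1.} Apply Lemma \ref{lists}(i) to subsets of $U$. As in \eqref{crowd}, the probability is at most $e^{-k|S'|}$.

\medskip\noindent{\bf Type 2.} Condition on $\s$ outside $U$. This determines which children are short, and the colors in $U$ are independent and uniform on their lists. Give each vertex a private random seed with which to make its proposals. The \emph{history} of a vertex consists of its initial color, its proposals, and which of them succeeded. It determines the color of the vertex at all times. A vertex takes part in $(M+1)J$ rounds, so it has at most
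\[
q(2q+1)^{(M+1)J}=\exp(O(\log^2\D))
\]
possible histories.

We decouple the children of a leaf by fixing the history of the leaf, as in the dynamic cavity method \cite{KM}. For a child $u$ of $v\in S$, let $Y_u$ be the ball of radius $2T$ about $u$ in $G-S$. The sets $Y_u$, $u\in U$, are disjoint. For any possible history $\g$ of $v$, run the algorithm on $Y_u\cup\set{v}$ with $v$ forced to follow $\g$. Call the resulting history of $u$ its \emph{$\g$-history}. It is a function of $\g$, $\s(u)$ and the seeds in $Y_u$, so different children have independent families of $\g$-histories. Information travels at most two edges per round. Hence if $\g$ is the true history of $v$, then the $\g$-history of $u$ is its true history.

Fix a leaf $v$ with fewer than $k$ short children, a history $\g$ and a stage $i$. Consider the $\g$-histories of the children during the phase of stage $i$ that treats the batch of $v$. Say that a child \emph{blocks} the color it has at the start of this phase and the colors it proposes during it. Call a child \emph{special} if it is short or is in the same batch as $v$, and condition on the $\g$-histories of the special children. They block at most
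\[
(J+1)\brac{k+\frac\D B+\D^{2/3}}\leq\frac{\e q_0}{8}+o(q_0)
\]
colors. Let $Q$ be the rest of $Q_i$. By \eqref{room}, $|Q|\geq(1+\e/2)(M-i+1)q_0/M$.

Any other child $u$ blocks at most one color, and blocks none unless $u\in W_i$. That color is either $\s(u)$ or one of at most $(M+1)J$ proposals. Each of these is uniform on a set of at least $\ell$ colors, given the past. So $u$ blocks any given color with probability at most $p=(1+(M+1)J)/\ell=o(1)$. By \eqref{room}, Lemma \ref{coupon} applies with
\[
\mu\geq\D^{1-1/(1+\e/2)-o(1)}\geq\D^{\e/3-o(1)}.
\]
So with probability at least $1-e^{-\ell}$, at least $\ell+J+1$ colors of $Q_i$ are blocked by no child.

Let $\mathcal E_v$ be the event that this conclusion fails for some $\g$ and $i$. Then
\[
\Pr(\mathcal E_v)\leq(M+1)\exp(O(\log^2\D)-\ell)\leq\D^{-12}.
\]
Given $\s$ outside $U$, the events $\mathcal E_v$ are independent, since they depend on disjoint sets of colors and seeds. The parent of $v$ removes at most $J+1$ colors from $A_{J+1}$, so a failure of type 2 implies $\mathcal E_v$. This proves \eqref{product} for type 2.

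\medskip\noindent{\bf Type 3.} Here $v$ makes a proposal in all $J$ rounds of the phase, and all are rejected. A proposal in round $j$ is rejected exactly when it lies in $A_j\setminus A_{j+1}$. Call a round \emph{fair} for $v$ if $v$ makes a proposal and $|A_{j+1}|\geq|A_j|/2$. The sets $A_j$ are nested, with sizes between $1$ and $q$. So at least $J-\log_2q\geq J'=\lceil18\log_2\D\rceil$ rounds of the phase are fair.

In each round, expose the proposals outside $S$ first. As $S$ is independent, this determines the leaves for which the round is fair. Each of them is then rejected with probability at most $1/2$, independently of the others. Specify a stage for each $v\in S'$. The probability that every $v\in S'$ has $J'$ fair rounds in its stage, and is rejected in the first $J'$ of them, is at most $2^{-J'|S'|}$. Summing over the choices of stages gives $((M+1)2^{-J'})^{|S'|}\leq\D^{-12|S'|}$, as required.

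\medskip
If $S\subseteq F$ then at least $|S|/3$ leaves share a type. By \eqref{product}, the probability that $G[F]$ is not $K$-degenerate is therefore at most
\[
n\D^{2K^r}\cdot3\cdot2^{K^r}\D^{-4K^r}\leq n\D^{-K^r}\leq ne^{-2\log n-K}\leq\frac\delta n.\qedhere
\]
\end{proof}

\noindent{\bf Finishing the proof of Theorem \ref{th2}:} By Lemma \ref{degenerate}, all but a $\delta/n$ fraction of the colorings have at least one run in which $G[F]$ is $K$-degenerate. Lemma \ref{park} joins each of them to $\t$.\proofend

\section{Frozen Subgraphs}\label{frozen}
It remains to prove Proposition \ref{prop}. A $q$-coloring is \emph{frozen} if every vertex sees all of the other colors on its neighbors. Lifts of $K_q$ are the standard examples \cite{BBP}, and subgraphs that obstruct thawing are also discussed in \cite{HP}.

We need a connected, bipartite, $(q-1)$-regular graph $\G$ of girth at least $g$ that has a frozen coloring. Let $m$ denote its number of vertices. For $g=4$, take $K_{q,q}$ minus a perfect matching, with $m=2q$, and give the two ends of each deleted edge the same color.

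For general $g$, take a bipartite $\binom q2$-regular graph $Y$ of girth at least $g$ with $q^{O(g)}$ vertices, for instance the bipartite double cover of a graph of Erd\H{o}s and Sachs \cite{ES}. By K\H{o}nig's theorem, its edges can be properly colored with the pairs from $[q]$. On $V(Y)\times[q]$, join $(x,a)$ to $(y,b)$ when $xy$ is an edge with color $\set{a,b}$. The second coordinate is a frozen coloring. A cycle projects to a closed non-backtracking walk in $Y$, so the girth is at least $g$. Let $\G$ be a component of this graph. Then $m=q^{O(g)}$.

\medskip\noindent{\bf Finishing the proof of Proposition \ref{prop}:} Take $N$ copies of $\G$ and join consecutive copies by single edges, with all endpoints distinct. This graph is connected and bipartite, with girth at least $g$, maximum degree at most $q$, and $n=Nm$. If a copy has a frozen coloring then none of its vertices can be re-colored. So the set of frozen copies is constant on each cluster.

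Being frozen is invariant under permutations of the colors, and the joining edges are bridges. So in a uniform coloring the copies are frozen independently, each with the probability $p$ that a uniform coloring of $\G$ is frozen. Now $\G$ has a frozen coloring, and it also has a 2-coloring, which is not frozen. Hence $q^{-m}\leq p\leq1-q^{-m}$. Every cluster therefore contains at most a fraction
\[
(1-q^{-m})^N\leq\exp\brac{-\frac{n}{mq^m}}
\]
of $\Omega_q$. Finally, $mq^m=\exp(q^{O(g)})$, and $mq^m\leq q^{3q}$ when $m=2q$.\proofend

\end{document}
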